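\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{parts}{\begin{list}{}{\setlength{\labelwidth}{1.8em}%
\setlength{\labelsep}{.5em}\setlength{\leftmargin}{2.3em}%
\setlength{\itemsep}{0pt}}}{\end{list}}
\newcommand{\Part}[1]{\item[\upshape#1]}
\newcommand{\Case}[1]{\par\smallskip\noindent\textbf{\boldmath#1.}\enspace\ignorespaces}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gbar}{{\bar G}}
\newcommand{\bfmu}{{\boldsymbol{\mu}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
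\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}

\begin{document}

\title[Maps $f:\PP^N\to\PP^N$ with largest $\Aut(f)$]
{Sharp bounds for the dynamical automorphism group of a map
$\PP^N\to\PP^N$ in every dimension and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $N\ge2$ and $d\ge2$ we determine the largest order of the
automorphism group of a degree $d$ morphism
$f:\mathbb{P}^N\to\mathbb{P}^N$ in characteristic~$0$. It is
$(N+1)!\,(d-1)^N$, except when $d=2$ and $N$ is odd, where it is
$(N+2)!$, and except for eleven further pairs $(N,d)$, which we list.
We also show that the least common multiple of these orders is
$d^N\prod_{i=2}^{N+1}(d^i-1)$. For arbitrary rational maps of
$\mathbb{P}^2$ with finite automorphism group, the largest order is
$24$, $39$, $216$ for $d=2,3,4$ and $6(d-1)^2$ for $d\ge5$. This extends
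the bounds of Manes and Silverman for semi-stable quadratic maps of the
plane and answers a question of de Faria and Hutz.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic~$0$ and integers
$N\ge1$ and $d\ge2$. A rational map
\[
  f=[f_0,\ldots,f_N]:\PP^N\dashrightarrow\PP^N
\]
has \emph{degree $d$} if the $f_i$ are forms of degree~$d$ without a
common factor. It is a \emph{morphism} if they have no common zero.

\begin{definition}
We write
\[
  \Aut(f)=\{\varphi\in\PGL_{N+1}(K):\varphi^{-1}\circ f\circ\varphi=f\},
\]
and we let $M(N,d)$ be the maximum of $\#\Aut(f)$ over all degree~$d$
morphisms of $\PP^N$. This maximum exists by~\cite{Levy,PST}.
\end{definition}

Manes and Silverman~\cite{MS} proved that $M(2,2)=21$, and that
$\#\Aut(f)\le24$ for every dominant semi-stable quadratic map of $\PP^2$
whose automorphism group is finite. De Faria and Hutz~\cite{dFH} proved
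that $M(2,d)\le6d^6$ and asked for an optimal bound. We compute $M(N,d)$
in all cases beyond the classical one $N=1$.

\begin{theorem}\label{thm:main}
Let $N\ge2$ and $d\ge2$.
\begin{parts}
\Part{(a)} If $(N,d)$ appears in Table~$\ref{table:main}$, then $M(N,d)$
has the value shown there. Otherwise
\[
  M(N,d)=(N+1)!\,(d-1)^N.
\]
\Part{(b)} Let $N\ge6$ and $d\ge3$. A degree $d$ morphism $f$ satisfies
$\#\Aut(f)=M(N,d)$ if and only if it is conjugate to a map with
coordinates
\[
  f_i=x_i\Bigl(x_i^{d-1}+c\sum_{j\ne i}x_j^{d-1}\Bigr),\qquad
  c\notin\Bigl\{1,-1,-\frac12,\ldots,-\frac1N\Bigr\}.
\]
\end{parts}
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{|c|c|c|l|}\hline
N&d&M(N,d)&\text{Attained by}\\\hline\hline
\text{odd}&2&(N+2)!&\text{Example \ref{ex:sym}}\\\hline
2&2,\ 3,\ 4&21,\ 39,\ 63&\text{Example \ref{ex:monomial}}\\
4&2&155&\text{Example \ref{ex:monomial}}\\\hline
3&3,\ 5,\ 11&576,\ 4608,\ 72000&\text{Example \ref{ex:klein}}\\
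5&3,\ 5,\ 11&41472,\ 1327104,\ 129600000&\text{Example \ref{ex:klein}}\\\hline
3&7&25920&\text{Example \ref{ex:witting}}\\\hline
\end{array}
\]
\caption{The pairs for which $M(N,d)>(N+1)!\,(d-1)^N$}
\label{table:main}
\end{table}

In the plane we can allow points of indeterminacy. The next theorem
extends the bound $24$ of~\cite{MS} to every degree, and it assumes
neither dominance nor semi-stability.

\begin{theorem}\label{thm:plane}
Let $f:\PP^2\dashrightarrow\PP^2$ be a rational map of degree $d\ge2$
with $\Aut(f)$ finite. Then
\[
  \#\Aut(f)\le\begin{cases}
  24&\text{if $d=2$,}\\ 39&\text{if $d=3$,}\\ 216&\text{if $d=4$,}\\
  6(d-1)^2&\text{if $d\ge5$.}\end{cases}
\]
For every $d$, equality holds for some dominant semi-stable map.
\end{theorem}

Our third result is the optimal bound in the sense of divisibility.

\begin{theorem}\label{thm:lcm}
Let $N\ge1$ and $d\ge2$. As $f$ runs over the degree~$d$ morphisms of
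$\PP^N$, the least common multiple of the numbers $\#\Aut(f)$ is
\[
  d^N(d^2-1)(d^3-1)\cdots(d^{N+1}-1).
\]
\end{theorem}

The proof of Theorem~\ref{thm:main} runs as follows.
\begin{parts}
\Part{\textbullet} Lift $f$ to a map $F$ of $V=K^{N+1}$, and consider any
finite group $G\subset\GL(V)$ commuting with~$F$.
\Part{\textbullet} Bound $\#G$ by a product with one factor for each
non-trivial irreducible constituent of~$V$
(Proposition~\ref{prop:product}). Since $F$ preserves the fixed space of
every normal subgroup, induction reduces this to the case in which all
of these constituents are faithful.
\Part{\textbullet} Two faithful constituents force $G$ to be small. A
single one is either imprimitive or primitive, and the large primitive
groups are controlled by the effect of $F$ on eigenspaces and by the
invariant theory of reflection groups.
\Part{\textbullet} Compare the product with $(N+1)!\,(d-1)^{N+1}$, and
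construct maps in the cases where that value can be exceeded.
\end{parts}

\section{Background}

For $N=1$, the list of finite subgroups of $\PGL_2$ gives
$M(1,d)\le\max\{60,2d+2\}$; see~\cite{dFH}. The maps commuting with a
given group were described by Klein and by Doyle and McMullen~\cite{DM}.
For general $N$, the finiteness of $\Aut(f)$ for morphisms is due to
Petsche, Szpiro and Tepper~\cite{PST}, and the existence of a bound in
terms of $N$ and $d$ is due to Levy~\cite{Levy}. Levy's theorem is used,
for example, to bound fields of definition over fields of
moduli~\cite{DS}. To our knowledge, $M(2,2)$ was the only value
previously known with $N\ge2$.

The closest analogue of Theorem~\ref{thm:main} concerns smooth
hypersurfaces. Esser and Li~\cite{EL} and Yang, Yu and Zhu~\cite{YYZ}
showed that the Fermat hypersurface has the largest linear automorphism
group, apart from finitely many dimensions and degrees. We follow them
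in reducing to primitive groups and applying a theorem of
Collins~\cite{Collins}. Their results do not apply here directly, since
$\Aut(f)$ need not preserve a smooth hypersurface of small degree.

Theorem~\ref{thm:lcm} is modeled on the theorems of Minkowski and Schur,
and for primes not dividing $d$ we use the reduction argument explained
by Serre~\cite{Serre}. Gorinov~\cite{Gorinov} proved divisibility bounds
for hypersurfaces and for groups of deck transformations of self-maps of
$\PP^N$. In Theorem~\ref{thm:plane} we bound a diagonal group by means
of a polygon of weights, a standard device; compare~\cite{Xiao}.

\section{Scope and Open Questions}

Theorem~\ref{thm:main} depends on the classification of finite simple
groups, through the results quoted in Section~\ref{sec:groups}.
Theorems~\ref{thm:plane} and~\ref{thm:lcm} do not. Characteristic~$0$ is
needed, since the $q$-power Frobenius map commutes with
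$\PGL_{N+1}(\FF_q)$. The restriction to morphisms in
Theorem~\ref{thm:main} is also needed.

\begin{example}
Let $d\ge3$, and let $f$ be given in affine coordinates by
$x\mapsto x/(1+x_1^d+\cdots+x_N^d)$. The indeterminacy locus spans the
hyperplane at infinity, which $f$ contracts to the origin. So $\Aut(f)$
is the subgroup of $\GL_N$ fixing $\sum x_i^d$. Its order $d^NN!$
exceeds $M(N,d)$ when $N$ is large.
\end{example}

We leave the following problems open.
\begin{parts}
\Part{(1)} Extend Theorem~\ref{thm:plane} to rational maps of $\PP^N$.
\Part{(2)} List all extremal morphisms when $d=2$ or $N\le5$.
\Part{(3)} Find the optimal bounds in positive characteristic.
\end{parts}

\section{Some Finite Primitive Linear Groups}\label{sec:groups}

An irreducible group $G\subset\GL(W)$ is \emph{primitive} if it does not
permute the summands of a non-trivial direct sum decomposition of~$W$.
Its center $Z$ consists of scalars, and we put $\Gbar=G/Z$. We write
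$G'$ for the commutator subgroup and $\omega$ for a primitive cube root
of unity. Characters of particular groups are taken from~\cite{Atlas}.

We start with reflection groups; see \cite[Chapter~6 and
Appendix~B]{OT}. Let $R\subset\GL(W)$ be an irreducible reflection group
and $a=\dim W$. Its invariants form a polynomial ring on forms
$P_1,\ldots,P_a$ of degrees $d_1\le\cdots\le d_a$. The polynomial maps
$W\to W$ commuting with $R$ form a free module over this ring, with a
basis $\theta_1=x,\theta_2,\ldots,\theta_a$ of degrees
$1=e_1<e_2\le\cdots\le e_a$. By a theorem of Terao, the $\theta_i$ are
also a $K[W]$-basis for the vector fields tangent to all reflecting
hyperplanes.

The groups in Table~\ref{table:refl} are generated by reflections of
order~$2$. The table gives the number $t$ of reflections, the number
$\delta=\min\{e_2,t-d_a+1\}$, and the order $\nu$ of $R$ modulo scalars.
In each case $R^+=R\cap\SL(W)$ is perfect, and
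\begin{equation}\label{eq:nu}
  \nu<(\delta-1)^{a-1}a!.
\end{equation}
We say that $G$ has \emph{type $R$} if, after conjugation,
$R^+\subseteq G\subseteq K^*R$.

\begin{table}[ht]
\[
\begin{array}{|c||c|c|c|c|c|r|}\hline
R&a&t&d_a&e_2&\delta&\nu\\\hline\hline
H_3&3&15&10&5&5&60\\
G_{24}&3&21&14&9&8&168\\
G_{27}&3&45&30&19&16&360\\
H_4&4&60&30&11&11&7200\\
G_{31}&4&60&24&13&13&11520\\
G_{33}&5&45&18&7&7&25920\\
E_6&6&36&12&4&4&51840\\
G_{34}&6&126&42&13&13&6531840\\
E_7&7&63&18&5&5&1451520\\
E_8&8&120&30&7&7&348364800\\\hline
\end{array}
\]
\caption{Ten reflection groups}\label{table:refl}
\end{table}

\begin{lemma}\label{lem:refl}
Let $E:W\to W$ be homogeneous of degree~$d$.
\begin{parts}
\Part{(a)} Let $R$ be in Table~$\ref{table:refl}$. If $E$ commutes with
$R^+$ and $d<\delta$, then $E(x)=h(x)x$ for a form $h$.
\Part{(b)} Let $(R,d)$ be $(G_{25},4)$ or $(G_{32},7)$. If $E$ has
divergence $0$ and is tangent to all reflecting hyperplanes, then $E$
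commutes with~$R$.
\end{parts}
\end{lemma}
\begin{proof}
(a) Write $E=E_++E_-$, where $R$ fixes $E_+$ and acts on $E_-$ through
$\det$. The derivative of $P_i$ along $E_-$ is a $\det$-semi-invariant,
so it vanishes on all $t$ reflecting hyperplanes. Its degree is
$d+d_i-1<t$, so it is zero. The $P_i$ are algebraically independent, and
hence $E_-=0$. Since $d<e_2$, the map $E_+$ is a multiple of $\theta_1$.

(b) The $e_i$ are $1,4,7$ and $1,7,13,19$, respectively, so
$E=c\theta_2+hx$ with $c\in K$. The divergence of $\theta_2$ is an
invariant of degree $d-1$. It vanishes because $d_1$ is $6$,
respectively $12$. The divergence of $hx$ is $(a+d-1)h$, so $h=0$.
\end{proof}

The next statement collects known results. Part~(a) is
\cite[Theorem~A]{Collins}. Part~(b) is extracted from the lists of
Blichfeldt~\cite{Bl} for $a\le4$ and of Brauer, Lindsey and Wales for
$a=5,6,7$; see \cite[\S8.5]{Feit}.

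\begin{proposition}\label{prop:lists}
Let $G\subset\GL_a(K)$ be finite and primitive, with $a\ge2$.
\begin{parts}
\Part{(a)} $\#\Gbar\le J(a)$, where $J(a)=(a+1)!$ except that
\begin{gather*}
J(2)=60,\quad J(3)=360,\quad J(4)=J(5)=25920,\\
J(6)=6531840,\quad J(7)=1451520,\quad J(8)=348364800,\\
J(9)=4199040,\quad J(12)=448345497600.
\end{gather*}
\Part{(b)} For $a\le7$ the following hold.
\begin{parts}
\Part{\textbullet} If $a=2$, then $\Gbar$ is $A_4$, $S_4$ or $A_5$, and
$-1\in G'$.
\Part{\textbullet} If $a=3$, then $G$ has type $H_3$, $G_{24}$ or
$G_{27}$, or else $3\mid\#Z$ and $\#\Gbar\in\{36,72,216\}$. The groups
$\Gbar$ of order $72$, $216$ and $360$ have non-abelian Sylow
$2$-subgroups.
\Part{\textbullet} If $a=4$ and $\#\Gbar>576$, then $-1\in G$. Either
$G$ has type $H_4$ or $G_{31}$, or $\Gbar$ is one of
\begin{parts}
\Part{(i)} $A_4\times A_5$, $S_4\times A_5$, $S_4\wr S_2$, acting on
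$\PP(K^2\otimes K^2)$;
\Part{(ii)} $S_6$, $A_7$, with $G\supset\SL_2(\FF_9)$;
\Part{(iii)} $2^4.A_5$, $2^4.S_5$, where the preimage of $2^4$ is
irreducible;
\Part{(iv)} $\PSp_4(3)$, of order $25920$, with $G'=G_{32}\cap\SL_4$.
\end{parts}
\Part{\textbullet} If $a=5$ and $\#\Gbar>720$, then $G$ has type
$G_{33}$, or else $\#\Gbar=3000$ and $5\mid\#Z$.
\Part{\textbullet} If $a=6$ and $\#\Gbar>40320$, then $G$ has type $E_6$
or $G_{34}$, or else $\Gbar$ is the Hall--Janko group, of order
$604800$, and $G'$ is its double cover.
\Part{\textbullet} If $a=7$ and $\#\Gbar>40320$, then $G$ has type $E_7$.
\end{parts}
\end{parts}
\end{proposition}

We need two supplements. Both use the tables of Hiss and
Malle~\cite{HM}, which include all irreducible complex representations
of quasi-simple groups of degree at most~$250$.

\begin{lemma}\label{lem:eight}
Let $G\subset\GL_8(K)$ be finite and primitive with $\#Z\le3$. Then $G$
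has type $E_8$, or $\#\Gbar\le3317760$.
\end{lemma}
\begin{proof}
Let $H/Z$ be a minimal normal subgroup of $\Gbar$. By Clifford theory,
$K^8=W_1\otimes W_2$, where $H$ acts irreducibly on $W_1$ and
$\dim W_1\ge2$, and $\Gbar$ lies in a product of primitive subgroups of
$\PGL(W_1)$ and $\PGL(W_2)$. If $\dim W_2>1$, then
$\#\Gbar\le J(2)J(4)=1555200$. So assume that $H$ is irreducible.

If $H/Z$ is abelian, then $\#Z=2$ and $H$ is extraspecial of order
$2^7$. Hence $\#\Gbar\le\#\Aut(H)\le2^6\cdot51840=3317760$. Otherwise
$H/Z=S^k$ with $S$ non-abelian simple, and $K^8$ is a tensor product of
$k$ spaces of equal dimension. If $k=3$, then $S=A_5$ and
$\#\Gbar\le6\cdot60^3$. If $k=1$, then $\Gbar\subseteq\Aut(S)$, and
by~\cite{HM} the group $S$ is one of
\[
  A_6,\ A_8,\ A_9,\ L_2(7),\ L_2(8),\ L_2(17),\ L_3(4),\ \Sp_6(2),\ O_8^+(2).
\]
The last gives type $E_8$. The others have $\#\Aut(S)\le1451520$.
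\end{proof}

\begin{lemma}\label{lem:centerless}
Let $G\subset\GL_a(K)$ be finite and primitive, with $a\ge2$, $Z=1$ and
$\#G>a!$. Then either $G$ has one of the types in
Table~$\ref{table:refl}$, or $G$ has an irreducible simple normal
subgroup $S$ as follows.
\begin{parts}
\Part{(a)} $S=A_{a+1}$ acts on $\{x\in K^{a+1}:\sum x_i=0\}$, with
$a\ge4$.
\Part{(b)} $(a,S)$ is $(5,L_2(11))$, $(7,U_3(3))$ or $(10,U_5(2))$.
\Part{(c)} $(a,S)=(6,U_3(3))$ and $\#G\le12096$.
\end{parts}
In cases \textup{(a)} and \textup{(b)} we have $\#G\le(a+1)!$.
\end{lemma}
\begin{proof}
Let $S$ be a non-abelian simple group with an irreducible linear
representation of degree $b>1$; thus $b\ge3$. We claim that
$\#\Aut(S)\le b!$ unless $S=A_{b+1}$ or $(b,S)$ is one of
\begin{equation}\label{eq:list}
\begin{gathered}
(3,A_5),\ (3,L_2(7)),\ (5,U_4(2)),\ (6,U_4(2)),\ (7,\Sp_6(2)),\\
(5,L_2(11)),\ (6,U_3(3)),\ (7,U_3(3)),\\ (10,U_5(2)),\ (13,\PSp_6(3)).
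\end{gathered}
\end{equation}
For $b\le250$ this is read off from~\cite{HM}. Let $b>250$. If $S=A_k$,
then $k\le b+1$. If $S$ is sporadic, then $\#\Aut(S)<10^{54}$. If $S$ is
of Lie type over $\FF_q$, and the ambient algebraic group has
rank~$\ell$, then the degree bounds of Landazuri and Seitz~\cite{LS}
give $q^\ell\le b^2$ in every family. Therefore $\ell\le2\log_2b$,
\[
  \#S\le q^{4\ell^2}\le b^{16\log_2b},\qquad
  \#\Out(S)\le6(\ell+1)\log_2q\le b,
\]
and $\#\Aut(S)<b^{4b/5}<b!$. This proves the claim. Checking the
exceptions, we also find that $\#\Aut(S)\le(2b)!/2$ always holds.

Normal abelian subgroups of $G$ are central, hence trivial. So the socle
of $G$ is a product $S_1\times\cdots\times S_k$ of non-abelian simple
groups, and $G$ embeds in its automorphism group. The socle acts by
copies of one faithful irreducible representation, whose degree is a
product $b_1\cdots b_k$ of degrees $b_i\ge3$ of the $S_i$. Thus
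\[
  \#G\le k!\prod_{i=1}^k\frac{(2b_i)!}{2}.
\]
If $k\ge2$, this is at most $(b_1\cdots b_k)!\le a!$. Indeed
$k!\,360^k\le(3^k)!$, and raising $b_i$ by one multiplies the left side
by $(2b_i+1)(2b_i+2)$ and the right side by more than
$(3b_i+1)(3b_i+2)$. If $k=1$ and $b_1<a$, then $2b_1\le a$, and again
$\#G\le a!$.

So the socle $S$ is simple and irreducible, and it is $A_{a+1}$ or
appears in~\eqref{eq:list}. The group $G$ lies in the stabilizer in
$\Aut(S)$ of the given character. The first row of~\eqref{eq:list} gives
the types $H_3,G_{24},G_{33},E_6,E_7$. For $(5,A_6)$, $(5,L_2(11))$ and
$(13,\PSp_6(3))$, the stabilizer has index~$2$, so $\#G$ is at most
$720$, $660$ and $4585351680<13!$, respectively. In the remaining cases
we use $\#G\le\#\Aut(S)$.
\end{proof}

\section{Eigenspaces and Admissible Groups}

From now on $d$ is fixed and
\[
  m=d-1,\qquad n=N+1.
\]
Let $F:V\to V$ be a homogeneous lift of a rational map $f$ to $V=K^n$,
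and let $G_F$ be the group of all $g\in\GL(V)$ commuting with~$F$. Any
lift $g$ of an element of $\Aut(f)$ satisfies $g^{-1}Fg=\lambda F$, and
replacing $g$ by $cg$ multiplies $\lambda$ by $c^m$. Hence
\begin{equation}\label{eq:lift}
  G_F/\bfmu_m\cong\Aut(f).
\end{equation}

\begin{definition}
Let $V$ be a finite-dimensional vector space. A finite group
$G\subset\GL(V)$ is \emph{admissible} if it commutes with a homogeneous
polynomial map $F:V\to V$ of degree $d$ satisfying $F^{-1}(0)=\{0\}$.
\end{definition}

Subgroups of admissible groups are admissible. For a subgroup $H$ and a
linear character $\chi$ of $H$, we write $V^H$ for the fixed space and
$V_\chi$ for the $\chi$-eigenspace.

\begin{lemma}\label{lem:eigen}
Let $G\subset\GL(V)$ be admissible, with map $F$.
\begin{parts}
\Part{(a)} For every linear character $\chi$ of a subgroup,
$F(V_\chi)\subseteq V_{\chi^d}$ and $\dim V_\chi\le\dim V_{\chi^d}$.
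\Part{(b)} If $H$ is normal in $G$, then the image of $G$ in $\GL(V^H)$
is admissible.
\Part{(c)} If $A\subseteq G$ is abelian and exactly $s$ distinct
non-trivial characters of $A$ occur in $V$, then $\#A\le d^s$.
\Part{(d)} Let $W\subseteq V$ be a faithful subrepresentation of
dimension~$a$. If some $G$-invariant forms on $W$, of positive degrees
at most $d$, have no common non-trivial zero, then $\#G\le d^a$. If
$F(W)\subseteq V^G$, then $\#G$ divides $d^a$.
\end{parts}
\end{lemma}
\begin{proof}
For $v\in V_\chi$ we have $hF(v)=F(hv)=\chi(h)^dF(v)$. Fewer than
$\dim V_\chi$ forms on $V_\chi$ always have a common non-trivial zero.
This gives (a), and (b) follows by taking $\chi=1$.

(c) The $s$ characters generate the dual of $A$. Written additively,
they satisfy relations $d\chi=\sigma(\chi)$, where $\sigma(\chi)$ is $0$
or one of the $s$ characters. The determinant of these relations has a
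factor $d^l-1$ for each $l$-cycle of $\sigma$, and a factor $d$ for each
character that lies on no cycle. It is positive and at most $d^s$.

(d) The forms define a finite map, whose fibers have at most $d^a$
points by B\'ezout's theorem. A general fiber contains a free $G$-orbit.
If $F(W)\subseteq V^G$, then $a$ general linear combinations of the
coordinates of $F|_W$ give a finite map $W\to K^a$ of degree $d^a$ that
factors through $W/G$.
\end{proof}

For $n\ge3$, let $B(n)$ be $m$ times the value of $M(n-1,d)$ asserted in
Theorem~\ref{thm:main}(a). Thus $B(n)\ge m^nn!$, and by~\eqref{eq:lift}
we must show that $B(n)$ is the largest order of an admissible subgroup
of $\GL_n$. The induction uses a larger function,
\[
  \beta(a)=m^a\rho(a),
\]
where $\rho(1)=d/m$, $\rho(a)=(a+1)!$ for $a\ge4$, and
\[
  \rho(2)=\begin{cases}6&\text{if $d=2,3,5,11$,}\\4&\text{if $d=7$,}\\
  10/3&\text{otherwise,}\end{cases}
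  \qquad
  \rho(3)=\begin{cases}24&\text{if $d=2$,}\\12&\text{if $d\ge3$.}\end{cases}
\]
Note that $\rho(a)\le(a+1)!$ for all $a$.

\begin{lemma}\label{lem:num}
\begin{parts}
\Part{(a)} $\beta(a)\beta(b)\le\beta(a+b)$, strictly if $a+b\ge4$. In
particular, $d^a\le\beta(a)$.
\Part{(b)} If $b,k\ge2$, then $k!\,\beta(b)^k$ is less than $\beta(bk)$
and at most $B(bk)$. If $bk\ge7$, it is less than $m^{bk}(bk)!$.
\Part{(c)} $d^a\le B(a)\le\beta(a)$ for $a\ge3$. Also
$2(d^2-1)\le\beta(2)$, and $a(d^a-1)\le B(a)$ for primes $a\ge3$.
\Part{(d)} If $d\ge3$ and $a\ge5$, then $ad^a<m^aa!\le B(a)<\beta(a)$.
\end{parts}
\end{lemma}
\begin{proof}
(a) For $a+b\ge4$, use $(a+1)!\,(b+1)!\le2(a+b)!<(a+b+1)!$. The
inequalities $\rho(1)^2\le\rho(2)$ and $\rho(1)\rho(2)\le\rho(3)$ are
immediate.

(b) The ratio $(bk)!/\bigl(k!\,((b+1)!)^k\bigr)$ increases with $b$ and
with $k$, and it exceeds $1$ at $(b,k)=(2,4),(3,3),(4,2)$. This leaves
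three pairs, for which $k!\,\rho(b)^k$ has the following values.
\[
\begin{array}{|c||c|c|c|c|}\hline
(b,k)&d=2&d=3,5,11&d=7&\text{other $d$}\\\hline\hline
(2,2)&72&72&32&200/9\\
(2,3)&1296&1296&384&2000/9\\
(3,2)&1152&288&288&288\\\hline
\end{array}
\]
Each entry is at most $B(bk)/m^{bk}$ and less than $(bk+1)!$.

Parts (c) and (d) follow from Table~\ref{table:main} and the
inequalities $d^2+d+1\le2m^2$ for $d\ge5$, $(3/2)^a<(a-1)!$ for $a\ge5$,
$2^a<a!$ for $a\ge4$, and $2^a<(a-1)!$ for $a\ge7$.
\end{proof}

\section{Maps with Large Automorphism Group}\label{sec:examples}

The examples in this section give admissible groups of order at least
$B(n)$ for every $n\ge3$ and $d\ge2$.

\begin{example}\label{ex:monomial}
The \emph{power map} $(x_1^d,\ldots,x_n^d)$ commutes with
$\bfmu_m\wr S_n$, which has order $m^nn!$. The \emph{cyclic map}
$(x_2^d,\ldots,x_n^d,x_1^d)$ commutes with the cyclic shift and with the
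$d^n-1$ diagonal matrices whose entries satisfy
$\lambda_i=\lambda_{i+1}^d$ for $i\in\ZZ/n\ZZ$. These generate a group
of order $n(d^n-1)$.
\end{example}

\begin{example}\label{ex:sym}
Let $d=2$ and let $n$ be even. On $V=\{x\in K^{n+1}:\sum x_i=0\}$, put
\[
  F_i=x_i^2-\frac1{n+1}\sum_jx_j^2.
\]
This map commutes with $S_{n+1}$. If $F(x)=0$, then $x_i=\pm c$ for
some~$c$ and all~$i$. An odd number of signs cannot sum to zero, so
$c=0$.
\end{example}

\begin{example}\label{ex:klein}
Let $d=3$, $5$ or $11$. Let $P(x,y)$ be the form of degree $d+1$ whose
roots are the vertices of a regular tetrahedron, octahedron or
icosahedron, respectively. Klein's map $[-P_y,P_x]$ is a morphism
commuting with the rotation group of the solid~\cite{DM}, which has
order $6m$. Its lift therefore commutes with a group of order $6m^2$.
The direct sum of $k$ copies commutes with a group of order
$k!\,(6m^2)^k$. For $k=2$ and $3$ this is $72m^4=B(4)$ and
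$1296m^6=B(6)$.
\end{example}

\begin{example}\label{ex:witting}
Let $d=7$, and define linear forms on $K^4$ by
\begin{align*}
\ell_0&=x_1+x_2+x_3,&\ell_1&=x_0+x_2-x_3,\\
\ell_2&=x_0+x_3-x_1,&\ell_3&=x_0+x_1-x_2.
\end{align*}
The reflection group $G_{32}$ has order $155520=B(4)$. Its $40$
reflecting hyperplanes are the four hyperplanes $x_i=0$ and the $36$
translates of the hyperplanes $\ell_i=0$ under $\bfmu_3^4$. Put
$u_i=x_i^3$ and $s=\sum u_j^2$, and let
\[
  F_i=x_i\bigl(45u_i^2+35\ell_i(u)^2-42s\bigr),\qquad0\le i\le3.
\]
Since $F_i\equiv3x_i^7\pmod7$, the resultant of the $F_i$ is non-zero.
We use Lemma~\ref{lem:refl}(b) to show that $F$ commutes with $G_{32}$.
We have $\sum\ell_i(u)^2=3s$, so the divergence is
$(45+105-168)s+18s=0$.

Clearly $F$ commutes with $\bfmu_3^4$ and is tangent to $x_i=0$. View
$K^4$ as the quaternions. The $\ell_i$ are, up to sign, the coordinates
of $x(\mathbf i+\mathbf j+\mathbf k)$. So left multiplications by
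$\mathbf i,\mathbf j,\mathbf k$ are signed permutations that commute
with $F$ and permute the hyperplanes $\ell_i=0$ transitively. It thus
suffices to check tangency to $\ell_0=0$. On that hyperplane, with sums
taken cyclically over $1,2,3$,
\[
  F_1+F_2+F_3=70u_0\sum x_1(u_2-u_3)
  +\Bigl(45\sum x_1^7+35\sum x_1(u_2-u_3)^2\Bigr).
\]
The first sum is alternating of degree~$4$, so it is divisible by
$\ell_0$. The expression in parentheses is symmetric of degree~$7$, so
modulo $\ell_0$ it is a constant multiple of
$x_1x_2x_3(x_1x_2+x_2x_3+x_3x_1)^2$. Its value at $(1,1,-2)$ is
$45(-126)+35\cdot162=0$, so the constant is zero.
\end{example}

\section{Maps with a Monomial Group of Automorphisms}

An irreducible representation $W$ of dimension $a\ge2$ is of at least
one of the following kinds.
\begin{parts}
\Part{(I)} $G$ permutes the summands of a decomposition of $W$ into
$k\ge2$ subspaces of dimension $b\ge2$.
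\Part{(II)} $W$ is a direct sum of $a$ lines, on which $G$ induces a
primitive permutation group.
\Part{(III)} $G$ acts primitively on $W$.
\end{parts}
In this section and the next we treat (II) and (III), assuming that $W$
is the only non-trivial constituent of $V$.

\begin{proposition}\label{prop:monomial}
Let $G$ be admissible on $V=W\oplus V^G$, where $W$ is irreducible of
kind \textup{(II)} and dimension $a$. Then one of the following holds.
\begin{parts}
\Part{(a)} $\#G\le m^aa!$. If equality holds, then $G$ contains
$\bfmu_m^a$ and induces $S_a$ on the lines.
\Part{(b)} $a$ is prime and $\#G\le a(d^a-1)$.
\Part{(c)} $V^G\ne0$, and either $\#G\le d^a$, or $a\ge3$ and
$\#G\le m^{a-1}(a+1)!$.
\end{parts}
In all cases $\#G\le\beta(a)$, strictly if $d\ge3$ and $a\ge5$.
\end{proposition}
\begin{proof}
Let $A$ be the diagonal subgroup and $\Pi=G/A\subseteq S_a$. Let
$\chi_1,\ldots,\chi_a$ be the characters of $A$ on the lines, written
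additively. They generate the dual of $A$, and $G$ permutes them
transitively. As $\Pi$ is primitive, they are all equal or all distinct.

\Case{Case 1: each $d\chi_i$ is one of the $\chi_j$}
If $d\chi_i=\chi_i$ for all~$i$, then $A\subseteq\bfmu_m^a$ and (a)
holds. Otherwise the $\chi_i$ are distinct, and
$d\chi_i=\chi_{\sigma(i)}$ for a map $\sigma\ne1$ commuting with $\Pi$.
By transitivity $\sigma$ is a permutation. Its cycles are blocks for
$\Pi$, so it is an $a$-cycle. Then $\Pi=\langle\sigma\rangle$ and $a$ is
prime. The dual of $A$ is generated by $\chi_1$, and $(d^a-1)\chi_1=0$.
This gives~(b).

\Case{Case 2: some $d\chi_i$ is none of the $\chi_j$}
By Lemma~\ref{lem:eigen}(a) and transitivity, $V^G\ne0$ and
$d\chi_i=0\ne\chi_i$ for all $i$. If $F(W)\subseteq V^G$, then
$\#G\le d^a$ by Lemma~\ref{lem:eigen}(d). Otherwise a monomial
$x^\alpha$ occurs in the $i$th coordinate of $F|_W$ for some $i\le a$.
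Subtracting $1$ from $\alpha_i$ gives a vector $c\in\ZZ^a$ with
\[
  \sum c_j\chi_j=0,\qquad\sum c_j=d-1.
\]
It has order $d$ in $(\ZZ/d\ZZ)^a$, so $\#A\le d^{a-1}$. For $a=2$ this
gives $\#G\le2d\le d^2$. For $a\ge3$ it suffices to prove that
\begin{equation}\label{eq:bochert}
  (d/m)^{a-1}\le(a+1)\,[S_a:\Pi].
\end{equation}
If $a\le d+1$, the left side is at most $(1+1/m)^{m+1}\le4$. So let
$a\ge d+2\ge4$. If $\Pi$ does not contain $A_a$, then Bochert's theorem
\cite[Theorem~14.2]{Wie} says that
$[S_a:\Pi]\ge\lfloor(a+1)/2\rfloor!$. Now~\eqref{eq:bochert} follows
from $2^{a-1}\le(a+1)\lfloor(a+1)/2\rfloor!$.

Finally we rule out $\Pi\supseteq A_a$. The vector $c$ has at most $d+1$
non-zero entries, so some entry is $0$. Two entries are equal, since
otherwise $\sum c_j\ge-1+0+1+\cdots+d>d-1$. Hence the $A_a$-orbit of $c$
is its $S_a$-orbit, and every rearrangement of $c$ is a relation among
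the $\chi_j$. Exchanging an entry $c_l$ with a zero entry gives
$c_l(\chi_i-\chi_j)=0$ for all $i,j,l$. Summing over $l$ and using
$d\chi_i=0$, we find that all $\chi_i$ are equal. Then $(d-1)\chi_1=0$,
so $\chi_1=0$, a contradiction.

The last assertion follows from Lemma~\ref{lem:num} and
$24m^2\le\beta(3)$.
\end{proof}

\section{Maps with a Primitive Group of Automorphisms}

\begin{proposition}\label{prop:primitive}
Let $G$ be admissible on $V=W\oplus V^G$, where $W$ is irreducible of
kind \textup{(III)} and dimension $a\ge2$.
\begin{parts}
\Part{(a)} $\#G\le\beta(a)$.
\Part{(b)} If $a\ge3$, and if $d\ge3$ or $V=W$, then $\#G\le B(a)$.
\Part{(c)} If $a\ge7$ and $d\ge3$, then $\#G<m^aa!$.
\end{parts}
\end{proposition}
\begin{proof}
We view $G$ as a subgroup of $\GL(W)$. By Lemma~\ref{lem:num}, all three
assertions hold if $\#G\le d^a$ or $\#G<m^aa!$, and the bound in (b)
implies~(a).

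Let $Z$ act on $W$ by the faithful character $\chi$.
Lemma~\ref{lem:eigen}(a) gives $\chi^d\in\{\chi,1\}$. If
$\chi^d=1\ne\chi$, then $F(W)\subseteq V^G$ and $\#G\le d^a$. So we may
assume that
\begin{equation}\label{eq:center}
  \#Z\mid m.
\end{equation}

Suppose that $G$ has a type $R$ from Table~\ref{table:refl}. If
$d\ge\delta$, then $\#G\le m\nu<m^aa!$ by~\eqref{eq:nu}. If $d<\delta$,
then Lemma~\ref{lem:refl}(a) gives $F|_W=(hx,Q)$ with $Q:W\to V^G$. The
form $h$ and the coordinates of $Q$ are invariants with no common
non-trivial zero, so $\#G\le d^a$. We exclude these types from now on.

\Case{Case 1: $Z=1$}
We may assume that $\#G>a!$ and apply Lemma~\ref{lem:centerless}. Each
group listed there has order less than $2^aa!$, which settles $d\ge3$.

Let $d=2$. The symmetric square of the $6$-dimensional representation of
$U_3(3)$ is irreducible of dimension $21$. So in case (c) of the lemma
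we would have $F|_W=0$, which is impossible. In the other cases
$\#G\le(a+1)!=\beta(a)$, and this equals $B(a)$ if $a$ is even. It
remains to show that $V\ne W$ when $a$ is odd. If $V=W$, each
possibility contradicts Lemma~\ref{lem:eigen}(a), as follows.
\begin{parts}
\Part{\textbullet} For $S=A_{a+1}$, take
$v=(1,\ldots,1,-1,\ldots,-1)\in W$. The even permutations sending $v$ to
$\pm v$ are transitive on the coordinates and fix $F(v)$. So $F(v)=0$.
\Part{\textbullet} For $(5,L_2(11))$, an element of order $11$ has
eigenvalues $\zeta^j$, where $\zeta$ is a primitive $11$th root of unity
and $j$ runs over the non-zero squares modulo $11$. But $2$ is not a
square modulo~$11$.
\Part{\textbullet} Each of the three irreducible characters of $U_3(3)$
of degree~$7$ takes a value with real part $-1$ on an element of order
$2$ or~$4$. For this element, $-1$ has larger multiplicity than $1$.
\end{parts}

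\Case{Case 2: $Z\ne1$}
By~\eqref{eq:center} we have $d\ge3$ and $F(W)\subseteq W$. So we may
take $V=W$, and it is enough to bound $m\cdot\#\Gbar$. We use
Proposition~\ref{prop:lists} and Lemma~\ref{lem:eigen}(a) throughout,
together with one consequence of the latter.
\begin{parts}
\Part{$(*)$} If $d=3$, then no element of order $3$ in $\Gbar$ is
conjugate to its inverse and has exactly two eigenspaces.
\end{parts}
Indeed $\#Z=2$, so such an element has a unique lift of order~$3$, and
this lift is conjugate to its inverse. Its eigenvalues are therefore
$\omega$ and $\omega^2$, whereas $\omega^3=1$ must be an eigenvalue.

\Case{$a=2$}
Here $-1\in G$, so $d$ is odd. The number $\beta(2)/m$ is at least $12$,
it is at least $24$ if $d\ge5$, and it is at least $60$ if $d=11$ or
$d\ge19$. If $\Gbar=S_4$, then $d\ne3$ by~$(*)$. If $\Gbar=A_5$, then
$G'$ has elements with eigenvalues $\omega^{\pm1}$ and $\zeta_5^{\pm1}$.
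So $3\nmid d$ and $d\equiv\pm1\pmod5$, whence $d=11$ or $d\ge19$.

\Case{$a=3$}
Here $3\mid m$ and $\#\Gbar\in\{36,72,216\}$. If $d\ge7$, then
$216\le6m^2$. If $d=4$, then $B(3)/m=63$. For the orders $72$ and $216$,
the group $G'$ contains an involution. Its determinant is $1$, so its
eigenvalues are $1,-1,-1$. This is impossible for even~$d$.

\Case{$a=4$}
Since $B(4)/m\ge576$, we may assume that $\Gbar$ is one of the groups
(i)--(iv), and then $d$ is odd. In case (iv), multiplying a reflection
of $G_{32}$ by $\omega$ gives an element of $G'$ with eigenvalues
$1,\omega,\omega,\omega$. So $d\equiv1\pmod6$, and $B(4)/m\ge25920$.

In cases (i)--(iii) we have $\#\Gbar\le2520$, while $B(4)/m\ge4608$ for
odd $d\ge5$. So we need only exclude $d=3$. In case (i), an element of
order $3$ in a factor $S_4$ or $A_5$ violates~$(*)$. In case (ii),
$\SL_2(\FF_9)$ contains an element of order $3$ and trace $-2$, which
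has no eigenvalue~$1$.

In case (iii), the preimage $H$ of $2^4$ is extraspecial, since $\#Z=2$.
So $A_5$ preserves a non-degenerate quadratic form on $H/Z$. This
identifies $A_5$ with $\Omega_4^-(2)$ and $H/Z$ with the vectors of even
weight in $\FF_2^5$. An element $g\in G$ of order $3$ thus fixes exactly
four elements of $H/Z$. Representatives of $H/Z$ form a basis of
$\operatorname{End}(W)$, so $|\operatorname{tr}g|^2=4$. Hence $g$ has
two eigenvalues, each of multiplicity~$2$. Its image in $\Gbar$
generates a Sylow $3$-subgroup, whose normalizer maps onto the
corresponding normalizer in $A_5$ or $S_5$. So this image is conjugate
to its inverse, contrary to~$(*)$.

\Case{$a=5$}
We have $B(5)/m=120m^4\ge1920$, and if $\#\Gbar=3000$, then $m\ge5$.

\Case{$a=6$}
We have $B(6)/m\ge41472$, so only the Hall--Janko group remains, and $d$
is odd. Its double cover has elements of order $5$ with irrational
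trace. If $d=3$, the four primitive fifth roots of unity would have
equal multiplicities, making the trace rational. So $d\ge5$, and
$604800<4^5\cdot6!$.

\Case{$a\ge7$}
We claim that $\#\Gbar<m^{a-1}a!$. For $a=7$ we have $\#\Gbar\le40320$.
For $a=8$ and $d\le4$, Lemma~\ref{lem:eight} gives
$\#\Gbar\le3317760<2^7\cdot8!$. For $a=8$ and $d\ge5$ we use
$J(8)<4^7\cdot8!$. For $a\ge9$ we use $J(a)<2^{a-1}a!$.
\end{proof}

\section{Maps with an Arbitrary Group of Automorphisms}

Let $W_1,\ldots,W_r$ be the non-trivial irreducible constituents of a
representation $V$ of $G$, repeated according to multiplicity. We put
\[
  \Phi(G,V)=\prod_{i=1}^r\beta(\dim W_i).
\]
By Lemma~\ref{lem:num}(a), $\Phi(H,V)\le\Phi(G,V)$ for every subgroup
$H\subseteq G$.

\begin{proposition}\label{prop:product}
Every admissible group $G\subset\GL(V)$ satisfies
\[
  \#G\le\Phi(G,V).
\]
If $w=\dim V/V^G$ is positive, then $\#G\le\beta(w)$, strictly if
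$d\ge3$ and $w\ge5$.
\end{proposition}
\begin{proof}
We prove the first assertion by induction on $\#G$. It is clear for
$G=1$.

\Case{Step 1: unfaithful constituents}
Suppose that some $W_i$ has kernel $H\ne1$. Write $V=U\oplus U'$ as
representations of $G$, with $U=V^H$. Since $W_i\subseteq U$, the kernel
of $G$ on $U$ is exactly $H$. So $G/H$ is admissible on $U$. Both $H$
and $G/H$ are smaller than $G$, and hence
\[
  \#G\le\Phi(G/H,U)\,\Phi(H,V)\le\Phi(G,U)\,\Phi(G,U')=\Phi(G,V).
\]

\Case{Step 2: constituents of kind (I)}
Suppose that some $W_i$ is a sum of $k\ge2$ blocks of dimension $b\ge2$.
Apply the induction hypothesis to the proper subgroup that preserves
every block. With Lemma~\ref{lem:num}(a,b) this gives
\begin{equation}\label{eq:blocks}
  \#G\le k!\,\beta(b)^k\prod_{j\ne i}\beta(\dim W_j)<\Phi(G,V).
\end{equation}

We may now assume that every $W_i$ is faithful and that none is of
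kind~(I). Let $W=W_1$ have the smallest dimension, say $a$. If $a=1$,
then $G$ is abelian and Lemma~\ref{lem:eigen}(c) applies. If $a\ge2$ and
$r=1$, we use Proposition~\ref{prop:monomial} or~\ref{prop:primitive}.
So let $a\ge2$ and $r\ge2$.

\Case{Step 3: $W$ is of kind (II)}
Then $G$ has an abelian subgroup of index at most $a!$, so
$\#G\le a!\,d^w$. On the other hand, $\Phi(G,V)\ge\beta(a)^2d^{w-2a}$.
So it suffices to show that
\[
  a!\,(d/m)^{2a}\le\rho(a)^2.
\]
If $d=2$ or $a\ge4$, this follows from $4^a\le(a+1)\,(a+1)!$. If $d\ge3$
and $a=2,3$, it follows from $2(3/2)^4<(10/3)^2$ and $6(3/2)^6<12^2$.

\Case{Step 4: $W$ is of kind (III)}
The center $Z$ is cyclic and acts on each $W_i$ by a faithful character.
Let $\chi$ be its character on $W$. Then $\chi^d$ occurs in $V$, so it
is faithful or trivial. If $\chi^d=1\ne\chi$, then
$F(W)\subseteq V^Z=V^G$ and $\#G\le d^a\le\Phi(G,V)$. So we may assume
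that $\#Z$ is prime to $d$. Lemma~\ref{lem:eigen}(c) now gives
$\#Z\le d^r-1$. We are done whenever
\begin{equation}\label{eq:two}
  (d^r-1)J(a)\le\beta(a)^r.
\end{equation}

Let $d\ge3$. It is enough to check that $J(a)\le(\beta(a)/d)^2$. If
$a=2$, then $\#Z$ is even, so $d$ is odd and $\beta(2)/d\ge8$. If
$a\ge3$, then $\beta(a)/d\ge2^a\rho(a)/3$. This is $32$ for $a=3$ and
$640$ for $a=4$. For $a\ge5$ we use
\begin{equation}\label{eq:J}
  3J(a)\le((a+1)!)^2,
\end{equation}
which is immediate from Proposition~\ref{prop:lists}(a).

Let $d=2$. Then $\#Z$ is odd, so $a\ge3$. Inequality~\eqref{eq:two}
holds for $a\ge5$ by~\eqref{eq:J}. It holds for $r\ge3$ and $a=3,4$
because $7\cdot360<24^3$ and $7\cdot25920<120^3$. This leaves $r=2$ and
$\#Z\le3$. If $a=4$, then $-1\notin G$, so $\#G\le3\cdot576<120^2$.

Finally let $a=3$, and suppose that $\#G>\Phi(G,V)$. Since
$\#G\le1080<24\cdot120$, we have $\dim W_2=3$ and $\#G>576$. So $\#Z=3$
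and $\#\Gbar\in\{216,360\}$. Then $G'$ contains an involution $\tau$,
which has eigenvalues $1,-1,-1$ on both $W_1$ and $W_2$. We have
$W_1=V_\chi$ and $W_2=V_{\chi^2}$. Applied to
$Z\times\langle\tau\rangle$, Lemma~\ref{lem:eigen}(a) gives $2\le1$, a
contradiction. This completes the induction.

The last assertion follows from Lemma~\ref{lem:num}(a) if $r\ge2$. If
$r=1$, it follows from~\eqref{eq:blocks},
Propositions~\ref{prop:monomial} and~\ref{prop:primitive}, and
Lemma~\ref{lem:num}(d).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $G$ be admissible on a space $V$ of dimension $n\ge3$. In view of
Section~\ref{sec:examples}, part (a) follows once we show that
$\#G\le B(n)$. For part (b) we note along the way that if $d\ge3$ and
$n\ge7$, then the inequality is strict in every case but one.

\Case{Case 1: $V$ has a one-dimensional constituent}
Let $U=V^{G'}$ be the sum of these constituents, and let $u=\dim U$.
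Then $u\ne n-1$. The image of $G$ on $U$ is abelian and admissible. So
its order is at most $d^u$, and at most $m$ if $u=1$. If $u=n$, we
conclude by Lemma~\ref{lem:num}(c,d). Otherwise the kernel has fixed
space $U$, and Proposition~\ref{prop:product} bounds its order by
$\beta(n-u)$.

If $u=1$, we get $\#G\le m\beta(n-1)\le m^nn!$, strictly when $d\ge3$
and $n\ge7$. If $2\le u\le n-2$, then $n!/(n-u+1)!\ge4^{u-1}\ge2^u$, so
\[
  \#G\le m^n(d/m)^u(n-u+1)!\le m^nn!,
\]
strictly when $d\ge3$.

\Case{Case 2: $V$ is a sum of subrepresentations of dimensions $a,b\ge2$}
Proposition~\ref{prop:product} gives $\#G\le m^n\rho(a)\rho(b)$. We have
$\rho(a)\rho(b)\le6(n-1)!$, which is at most $n!$ for $n\ge6$ and less
than $n!$ for $n\ge7$. For $n=5$, the product $\rho(2)\rho(3)$ is
$144<155$ if $d=2$, and it is at most $72<120$ if $d\ge3$. For $n=4$,
Lemma~\ref{lem:num}(b) gives $\beta(2)^2\le B(4)$.

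\Case{Case 3: $V$ is irreducible}
For kind (I) we use~\eqref{eq:blocks} and Lemma~\ref{lem:num}(b). For
kind (II) we use Proposition~\ref{prop:monomial}(a,b) and
Lemma~\ref{lem:num}(c,d). For kind (III) we use
Proposition~\ref{prop:primitive}(b,c). This proves part~(a).

\smallskip
Now let $d\ge3$ and $n\ge7$, and suppose that $\#G_F=m^nn!$. All of the
estimates above are strict except that of
Proposition~\ref{prop:monomial}(a). So in suitable coordinates $G_F$ is
monomial, contains $\bfmu_m^n$, and induces $S_n$ on the axes. Since
$m\ge2$, commuting with $\bfmu_m^n$ forces
\[
  F_i=x_i\sum_jc_{ij}x_j^m.
\]
As $F$ does not vanish on an axis, $c_{ii}\ne0$, and we rescale so that
$c_{ii}=1$. The non-zero fixed points of $F$ on the axes are then the
$\bfmu_m$-multiples of the basis vectors. The group $G_F$ permutes them,
so $G_F=\bfmu_m\wr S_n$. Hence all $c_{ij}$ with $i\ne j$ equal one
number~$c$. This map has a zero with exactly $k+1\ge2$ non-zero
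coordinates if and only if $c=1$ or $1+kc=0$. Conversely, every morphism
of this form commutes with $\bfmu_m\wr S_n$. This proves part~(b).\qed

\section{Proof of Theorem \ref{thm:plane}}

The group $G=G_F\subset\GL_3$ is finite by~\eqref{eq:lift}, although it
need not be admissible. It is primitive, or it has a primitive
constituent of dimension~$2$, or it is monomial in some basis.

\Case{Case 1: $G$ is primitive}
If $G$ has type $H_3$, $G_{24}$ or $G_{27}$, then $d\ge\delta$ by
Lemma~\ref{lem:refl}(a), since the coordinates of $F$ have no common
factor. So $d\ge5$ and $\#\Aut(f)<6m^2$ by~\eqref{eq:nu}. Otherwise
$3\mid m$ and $\#\Aut(f)\le216$. This suffices for $d=4$ and for
$d\ge7$.

\Case{Case 2: $K^3=W\oplus K$ with $W$ primitive}
We regard $\Aut(f)$ as a subgroup of $\GL(W)$. Let $\bfmu_k$ be its
group of scalars, and let $H\in\{A_4,S_4,A_5\}$ be its image in
$\PGL(W)$. Write
\[
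  F(x,z)=\Bigl(\sum_iz^{d-i}P_i(x),\ \sum_jz^{d-j}Q_j(x)\Bigr),
\]
where $P_i:W\to W$ and $Q_j:W\to K$ are homogeneous of degrees $i$ and
$j$. All of them are semi-invariant. Conjugation by the scalars of $W$
acts on $P_i$ with weight $i-1$ and on $Q_j$ with weight $j$.

The scalar $-1$ lies in the commutator subgroup, so it commutes
with~$F$. The weights that occur are therefore even and lie in $[0,d]$.
At least two weights occur, since $\Aut(f)$ is finite, and $k$ divides
their difference. Thus
\[
  \#\Aut(f)\le2\lfloor d/2\rfloor\cdot\#H.
\]
A non-zero term of positive weight yields a non-constant semi-invariant
binary form of degree at most $d+1$. This form is $Q_j$, or
$x\wedge P_i$, or $h$ if $P_i=hx$. The smallest orbits of $A_4,S_4,A_5$
on $\PP^1$ have $4,6,12$ points, so $d\ge3,5,11$, respectively. For
$d=3,4$ we obtain the bounds $24,48$. For $d\ge5$ we have
$48\lfloor d/2\rfloor\le6m^2$, and for $d\ge11$ we have
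$120\lfloor d/2\rfloor\le6m^2$.

\Case{Case 3: $G$ is monomial}
Let $D$ be the diagonal subgroup of $\Aut(f)$, and let
$\Pi=\Aut(f)/D\subseteq S_3$. To a monomial $x^\alpha$ in $F_i$ we
attach the weight $s\in\ZZ^3$ obtained by subtracting $1$ from
$\alpha_i$. The set $\Sigma$ of weights of $F$ is $\Pi$-stable. Let
$\Lambda\subset\ZZ^3$ be the lattice of vectors with sum $0$, and let
$\Lambda_F$ be generated by the differences of elements of $\Sigma$.
Then $\#D=[\Lambda:\Lambda_F]$. In particular, $\Sigma$ contains three
non-collinear points.

The map $s\mapsto s_1+s_2\omega+s_3\omega^2\in\CC$ sends $\Lambda$ to a
lattice of covolume $3\sqrt3/2$. It sends $\Sigma$ into the disc about
$0$ of radius $|d-\omega|$. A triangle in this disc has area at most
$(3\sqrt3/4)|d-\omega|^2$, so
\[
  \#D\le|d-\omega|^2=d^2+d+1.
\]
If $\#\Pi\le3$, then $\#\Aut(f)\le3(d^2+d+1)$. This is $21,39,63$ for
$d=2,3,4$, and it is at most $6m^2$ for $d\ge5$.

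Let $\Pi=S_3$. Choose $s\in\Sigma$ with $s_1\ge s_2\ge s_3$ and
$s_1>s_3$, and put $k=\gcd(s_1-s_2,s_2-s_3)$. Then
$k\Lambda\subseteq\Lambda_F$, so $\#D\le k^2$. The entries of $s$ sum to
$d-1$, and $s_2\ge0$ and $s_3\ge-1$. If the entries are distinct, then
$k\le(d+1)/2$. If $s_2=s_3$, then $k\le d-1$. If $s_1=s_2$, then
$k=(d-1-3s_3)/2\le(d+2)/2$. Hence $k\le\max\{2,m\}$ and
$\#\Aut(f)\le\max\{24,6m^2\}$.

\Case{Sharpness}
For $d=2$ take $[yz,zx,xy]$, whose group is $S_4$ by~\cite{MS}. For
$d=3$ take the cyclic map, and for $d\ge5$ take the power map. For $d=4$
take the classical map
\[
  F=\bigl(x(y^3-z^3),\ y(z^3-x^3),\ z(x^3-y^3)\bigr).
\]
It has divergence $0$, it commutes with $\bfmu_3^3$, and the sum of its
coordinates is divisible by $x+y+z$. So it is tangent to the coordinate
planes and to the planes $x+\omega^iy+\omega^jz=0$. These are the twelve
reflecting hyperplanes of $G_{25}$. By Lemma~\ref{lem:refl}(b),
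$\Aut(f)$ contains the image of $G_{25}$, which has order $216$. The
indeterminacy locus consists of the three coordinate points and the nine
points $[1,\omega^i,\omega^j]$, so $f$ has degree $4$ and $\Aut(f)$ is
finite. The Jacobian determinant at $(1,-1,0)$ is $-16$, so $f$ is
dominant.

In each example $G_F$ is irreducible, so $\Aut(f)$ has finite normalizer
in $\PGL_3$. A point is semi-stable if it is semi-stable for the
normalizer of a reductive subgroup that fixes it
\cite[Appendix~B]{MS}. Hence these maps are semi-stable.\qed

\section{Proof of Theorem \ref{thm:lcm}}

By~\eqref{eq:lift} we must show that the least common multiple of the
orders of the admissible subgroups of $\GL_n$ is $d^{n-1}L$, where
$L=\prod_{i=1}^n(d^i-1)$. Note that $L$ is prime to~$d$. Let $p$ be a
prime, and let $P$ be an admissible $p$-group on a space $V\ne0$.

\Case{Case 1: $p\mid d$}
We show by induction on $\#P$ that $V^P\ne0$ and that $\#P$ divides
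$d^{\dim V/V^P}$. Let $P\ne1$. If a non-trivial constituent has kernel
$H\ne1$, we apply the induction hypothesis to $P/H$ on $V^H$ and to $H$
on $V$, and multiply. Otherwise let $W$ be a non-trivial constituent,
and let $z$ be central of order $p$. Then
$F(W)\subseteq V^{\langle z\rangle}=V^P$. So $V^P\ne0$, and $\#P$
divides $d^{\dim W}$ by Lemma~\ref{lem:eigen}(d). In particular
$\#P\mid d^{n-1}$.

Conversely, put $F_i=x_0^{d-1}x_i+x_{i+1}^d$ for $0\le i\le N$, with
$x_{N+1}=0$. Considering $x_0=0$ and $x_0\ne0$ separately shows that
$F^{-1}(0)=\{0\}$. This map commutes with the $d^{n-1}$ diagonal
matrices that satisfy $\lambda_0=1$ and $\lambda_{i+1}^d=\lambda_i$.

\Case{Case 2: $p\nmid d$}
Raising to the $d$th power permutes the roots of unity of order dividing
$\#P$. So by Lemma~\ref{lem:eigen}(a), every $g\in P$ has the same
characteristic polynomial as $g^d$. Choose a prime $\ell$ congruent to
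$d$ modulo a large power of $p$. The reduction of $V$ modulo $\ell$ is a
faithful representation of $P$ that is isomorphic to its Frobenius
twist, and hence is defined over $\FF_\ell$. So $\#P$ divides
$\prod_{i=1}^n(\ell^i-1)$, which has the same $p$-adic valuation as~$L$.

Conversely, let $e$ be the order of $d$ modulo $p$, or modulo $4$ if
$p=2$, and put $k=\lfloor n/e\rfloor$. Take the direct sum of $k$ cyclic
maps in $e$ variables and the power map in the remaining variables. It
commutes with a group of order
\[
  k!\,\bigl(e(d^e-1)\bigr)^k\,m^{n-ek}.
\]
We have $v_p(d^{ej}-1)=v_p(d^e-1)+v_p(j)$. If $e\nmid i$, then
$v_p(d^i-1)$ is $0$ for odd $p$ and $1$ for $p=2$. It follows that the
displayed order has the same $p$-adic valuation as $L$.\qed

\end{document}
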